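\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\dist{{\rm dist}}

\title{Shortest visits and the Robinson Crusoe theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 20F65, 37B10}
\keywords{asymptotic pairs, expansivity, horoballs}

\begin{document}

\begin{abstract}
We give a two-paragraph proof of the Robinson Crusoe theorem of Donoso, Maass and Petite, and hence of the existence of asymptotic pairs along horoballs, in full generality. The proof takes a shortest group element that moves a point into a compact set, and passes to the limit once. The length of that element also gives short proofs of the directed version of the theorem, and of the fact that the nonexpansive half-spaces of a $\Z^d$-action have empty intersection.
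\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of an infinite compact metric space is never positively expansive: by a theorem of S. Schwartzman \cite{Sch}, for each $\epsilon>0$ there are two distinct points whose forward orbits remain $\epsilon$-close. M. Boyle and D. Lind \cite{BL} found the analogue for $\Z^d$-actions. There the forward times are replaced by a half-space, which can no longer be prescribed.

S. Donoso, A. Maass and S. Petite \cite{DMP} went from half-spaces to horoballs, and so reached all second countable locally compact groups. In the next two statements, $G$ is such a group, it is not compact, and it carries an arbitrary proper right-invariant distance. Definitions are recalled in Section~\ref{sec:prelim}.

\begin{theo}[{\cite[Theorem 1.1]{DMP}}]\label{thm:pairs}
If $(X,T,G)$ is a topological dynamical system with $X$ infinite and $\epsilon>0$, then some horoball $H$ and some points $x\neq y$ satisfy $\dist(T_hx,T_hy)\le\epsilon$ for every $h\in H$.
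\end{theo}

They obtain this from their main theorem, which concerns the orbits near the boundary of an invariant open set.

\begin{theo}[Robinson Crusoe theorem {\cite[Theorem 1.2]{DMP}}]\label{thm:RC}
In a topological dynamical system $(X,T,G)$, let $O$ be an invariant open set that is not closed, and let $U$ be a neighborhood of $\partial O$. Then there are a point $y\in O$ and a horoball $H$ with $T_hy\in U$ for every $h\in H$.
\end{theo}

They also prove a directed version, in which the horoball is confined to a given family (Theorem~\ref{thm:directed} below). From it they derive a statement containing the theorems of both Schwartzman and Boyle--Lind.

\begin{theo}[{\cite[Theorem 1.3]{DMP}}]\label{thm:Zd}
For a $\Z^d$-action on an infinite compact metric space, no point of $\R^d$ lies in all the nonexpansive open half-spaces.
\end{theo}

The proof of Theorem~\ref{thm:RC} in \cite{DMP} argues by contradiction. It first bounds the size of the pieces of horoballs along which an orbit can stay near $\partial O$. It then transfers that bound from horoballs to large balls by a uniform approximation lemma. The directed version needs a further geometric lemma and an induction on growing balls. We know of no other proof in this generality. N. Bitar, Donoso and Petite \cite{BDP} have recently refined the directed theorem, using analogues of the same geometric lemmas. For word metrics on finitely generated groups, a form of Theorem~\ref{thm:pairs} due to Donoso, F. Durand, Maass and Petite is proved by coding in \cite[Proposition 3.12]{MS}.

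The purpose of this note is to prove all of these theorems without finitary bounds or geometric lemmas. We fix a compact set $K$ and consider, for each point, a shortest group element that moves it into $K$. A limit of such \emph{shortest visits} gives Theorem~\ref{thm:RC} at once. The length of the shortest visit serves as a Lyapunov function for the directed theorem. Nearly minimizing a maximum of such lengths gives Theorem~\ref{thm:Zd} directly, with no appeal to the directed theorem or to the closedness of the set of nonexpansive half-spaces.

Taking a limit of shortest elements is not our idea. For flows it is the first-exit argument familiar from the Ura--Kimura theorem \cite{UK}. For word lengths and clopen subsets of zero-dimensional spaces, it goes back, as far as we know, to J. Auslander, E. Glasner and B. Weiss \cite{AGW}. It is used for compactly generated groups in the proof of the main theorem of X. Dai \cite{Dai}, which is the closest precedent for our proof of Theorem~\ref{thm:RC}. A shortest element also occurs as one step of the proof in \cite{DMP}. What we add is that this step suffices by itself, for every compact metric space and every proper right-invariant distance, together with the two uses of its length just described.

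\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:RC} proves the Robinson Crusoe theorem and its directed version. Sections~\ref{sec:pairs} and~\ref{sec:Zd} prove Theorems~\ref{thm:pairs} and~\ref{thm:Zd}, both relative to a factor map. No result from the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a noncompact group whose topology is given by a distance $\rho$ that is right-invariant and proper (closed balls are compact). Noncompactness is how the hypothesis ``infinite'' of \cite{DMP} must be read, since a compact group has no horoballs. Write $|g|=\rho(g,1_G)$ for the \emph{length} of $g$, and put $b_g(h)=\rho(g,h)-|g|$. Right-invariance gives $|g^{-1}|=|g|$ and
\begin{equation}\label{eq:b}
b_{g^{-1}}(h)=|hg|-|g|,\qquad b_g(h)=|gh^{-1}|-|g|.
\end{equation}

The functions $b_g$ are $1$-Lipschitz and vanish at $1_G$. By the Arzel\`a--Ascoli theorem, every sequence of them has a subsequence that converges uniformly on compact sets. A \emph{horofunction} is a limit $j=\lim b_{g_n}$ with $|g_n|\to\infty$, and its \emph{horoball} is $\{h\in G: j(h)<0\}$. For an unbounded set $A\subseteq G$, we denote by $\partial A$ the nonempty set of horofunctions obtained with all $g_n$ in $A$. Remark~\ref{rem:def} compares this with the wording of \cite{DMP}.

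A \emph{topological dynamical system} $(X,T,G)$ is a jointly continuous left action $(g,x)\mapsto T_gx$ on a compact metric space $(X,\dist)$. If $K\subseteq X$ is compact and $R\ge0$, then
\[
K_R=\bigcup_{|g|\le R}T_g^{-1}K
\]
is compact, being a continuous image of $\{|g|\le R\}\times K$.

\section{The Robinson Crusoe theorem}\label{sec:RC}

\begin{proof}[Proof of Theorem~\ref{thm:RC}]
Choose an open set $V\supseteq\partial O$ with $\overline V\subseteq U$. The set $K=O\setminus V=\overline O\setminus V$ is compact. If the orbit of some point of $O$ avoids $K$, it lies in $V$ and any horoball will do. Otherwise, each $x\in O$ has a \emph{shortest visit} $g_x$, an element of least length in the nonempty closed set $\{g: T_gx\in K\}$. These lengths are unbounded, since a bound $R$ would make $O=K_R$ closed.

Take $x_n\in O$ such that $g_n=g_{x_n}$ satisfies $|g_n|\to\infty$. Along a subsequence, $y_n=T_{g_n}x_n$ converges to some $y\in K\subseteq O$, and $b_{g_n^{-1}}$ converges to a horofunction $j$. Suppose that $j(h)<0$. By \eqref{eq:b}, $|hg_n|<|g_n|$ for large $n$, so the point $T_hy_n=T_{hg_n}x_n$ lies in $O\setminus K\subseteq V$. Hence $T_hy\in\overline V\subseteq U$.
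\end{proof}

The second paragraph applies to any sequence of shortest visits going to infinity. To direct the horoball, it is therefore enough to find long shortest visits in the right part of $G$. For $S\subseteq G$, let $\langle S\rangle_+$ be the set of finite products of elements of $S$, including $1_G$.

\begin{defi}[{\cite[Definition 3.3]{DMP}}]
An invariant open set $O$ is \emph{pointwise $S$-repulsed by its border} if there is $\delta>0$ such that, for each finite $F\subseteq O$, only finitely many $g\in\langle S\rangle_+$ satisfy $\dist(T_gF,\partial O)\le\delta$.
\end{defi}

\begin{theo}[Directed Robinson Crusoe theorem {\cite[Theorem 3.4]{DMP}}]\label{thm:directed}
Let $O$ and $U$ be as in Theorem~\ref{thm:RC}, and let $G_0\subseteq G$ and $G\setminus G_0$ be unbounded. Let $S\subseteq G$ be a finite set on which every element of $\partial G_0$ is negative, and assume that $O$ is not pointwise $S$-repulsed by its border. Then the horoball in Theorem~\ref{thm:RC} can be taken to be that of a horofunction in $\partial(G\setminus G_0^{-1})$.
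\end{theo}

\begin{proof}
Keep the notation of the previous proof. If an orbit in $O$ avoids $K$, any element of $\partial(G\setminus G_0^{-1})$ will do, so assume that every $g_x$ is defined. If the $g_x$ lying outside $G_0$ have unbounded lengths, the second paragraph of that proof, applied to them, gives the result. There remains the case where, for some $R>0$, we have $g_x\in G_0$ whenever $|g_x|>R$. We show that $O$ is then repulsed.

After increasing $R$, there is $\eta>0$ such that $b_g(s)\le-\eta$ for all $s\in S$ and all $g\in G_0$ with $|g|>R$. Indeed, $S$ is finite, so otherwise a limit would give $s\in S$ and $j\in\partial G_0$ with $j(s)\ge0$. Put $r(x)=|g_x|$ and $C=R+\max_{s\in S}|s|$. For $s\in S$, the element $g_xs^{-1}$ moves $T_sx$ into $K$. Using \eqref{eq:b} if $r(x)>R$, and the triangle inequality if not, we get
\[
r(T_sx)\le|g_xs^{-1}|\le\max\{r(x)-\eta,\ C\}.
\]
Thus $r(T_gx)\le\max\{r(x)-m\eta,\ C\}$ whenever $g$ is a product of $m$ elements of $S$. It follows that, for each $x\in O$, we have $T_gx\in K_C$ for all but finitely many $g\in\langle S\rangle_+$. The compact set $K_C\subseteq O$ is at positive distance from $\partial O$, so $O$ is pointwise $S$-repulsed, contrary to the hypothesis.
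\end{proof}

\section{Extensions of Schwartzman's theorem}\label{sec:pairs}

Let $\pi\colon X\to Y$ be a factor map between two systems with acting group $G$. It is \emph{bounded to one} if the cardinalities of its fibers are bounded. The compact set $Z=\{(x,y):\pi(x)=\pi(y)\}$ carries the diagonal action, still denoted by $T$. Put
\[
\varphi(x,y)=\dist(x,y),\qquad O=\{z\in Z:\varphi(z)>0\}.
\]
A pair $z\in O$ is \emph{$(\epsilon,H)$-asymptotic} if $\varphi(T_hz)\le\epsilon$ for all $h\in H$. Theorem~\ref{thm:pairs} is the case of the next statement in which $Y$ is a point. The deduction is that of \cite{DMP}.

\begin{theo}[{\cite[Theorem 4.3]{DMP}}]\label{thm:relative}
If $\pi$ is not bounded to one, then for each $\epsilon>0$ there is an $(\epsilon,H)$-asymptotic pair for some horoball $H$.
\end{theo}

\begin{proof}
The set $O$ is open and invariant in $Z$. If it were closed, $\varphi$ would be at least some $\delta>0$ on it. The fibers would then be $\delta$-separated subsets of the compact space $X$, hence of bounded cardinality. So Theorem~\ref{thm:RC} applies in $Z$. As $\varphi$ vanishes on $\partial O$, we may take $U=\{\varphi<\epsilon\}$.
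\end{proof}

\begin{rem}\label{rem:def}
Our horofunctions are the ones used in the arguments of \cite{DMP}; see Lemma 2.4 there, and the examples after Proposition 2.1. That paper introduces them, however, as the elements of $\overline{b(G)}\setminus b(G)$, where $b(G)=\{b_g:g\in G\}$. The two descriptions agree unless the length function $|\cdot|$, whose horoball is empty, is a horofunction in our sense. Indeed, each element of $\overline{b(G)}\setminus b(G)$ is a horofunction by properness. Conversely, if $b_{g_n}\to b_g$ with $|g_n|\to\infty$, then $b_{g_ng^{-1}}(h)=b_{g_n}(hg)-b_{g_n}(g)\to|h|$.

In that exceptional case the narrower description can make Theorem~\ref{thm:pairs}, and so Theorem~\ref{thm:RC}, false. Take $G=\bigoplus_{i\ge1}\Z/2\Z$ with $|g|=\sum_{g_i=1}i$. Following an example in \cite[Section 2]{MS}, let the $i$-th generator act on $\{\pm1\}\times\{0,1,\frac12,\frac13,\dots\}\subseteq\R^2$ by exchanging the two points $(\pm1,1/i)$. The elements of $\overline{b(G)}\setminus b(G)$ are the functions $h\mapsto\sum_{h_i=1}\omega_i\,i$, where $\omega_i=\pm1$ and infinitely many $\omega_i$ are negative. Each of their horoballs contains elements with any prescribed values on finitely many coordinates. It therefore moves any two distinct points to distance at least $2$.
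\end{rem}

\section{Nonexpansive half-spaces of a $\Z^d$-action}\label{sec:Zd}

Keep the notation of Section~\ref{sec:pairs}, with $G=\Z^d$ and $|\cdot|$ the Euclidean norm. For a unit vector $v$, let $H_v=\{u\in\R^d:\langle u,v\rangle<0\}$. This half-space is \emph{nonexpansive} relative to $\pi$ if an $(\epsilon,H_v\cap\Z^d)$-asymptotic pair exists for every $\epsilon>0$. Theorem~\ref{thm:Zd} is the case of the next statement in which $Y$ is a point. The pigeonhole step in the proof is a variant of the one in \cite[Theorem 4.4]{DMP}, and the last paragraph is standard.

\begin{theo}[{\cite[Theorem 5.5]{DMP}}]
If $\pi$ is not bounded to one, then for each $c\in\R^d$ there is a unit vector $v$ with $\langle c,v\rangle\ge0$ such that $H_v$ is nonexpansive relative to $\pi$.
\end{theo}

\begin{proof}
We may fix $\epsilon>0$ such that $A_z=\{g\in\Z^d:\varphi(T_gz)>\epsilon\}$ is nonempty for every $z\in O$, since otherwise all half-spaces are nonexpansive. For $t\in\R^d$, put $r_z(t)=\min_{a\in A_z}|a-t|$.

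Given $n\ge1$, cover $X$ by finitely many sets whose images under the maps $T_g$ with $|g|\le n+d$ all have diameter at most $\epsilon$. Take a finite subset $F$ of a fiber with more points than there are sets in the cover. Let
\[
f(t)=\max\{r_z(t): z\in F^2\cap O\}.
\]
Then $f\ge n$ on $\R^d$. Indeed, if $p\in\Z^d$ and $|p-t|\le d$, two points of $T_pF$ share a set of the cover, and the corresponding pair $z$ has $r_z(p)>n+d$, so $r_z(t)>n$.

Choose $t$ with $f(t)\le\inf f+1/n$, and a pair $z_n$ attaining the maximum in $f(t-c)$. Let $a_n$ be a point of $A_{z_n}$ nearest to $t$, and put $u_n=a_n-t$. Then
\begin{equation}\label{eq:u}
|u_n+c|\ \ge\ r_{z_n}(t-c)\ =\ f(t-c)\ \ge\ f(t)-\tfrac1n\ \ge\ |u_n|-\tfrac1n .
\end{equation}
In particular $|u_n+c|\ge n$, so $|u_n|\to\infty$. Along a subsequence, $u_n/|u_n|\to v$ and $T_{a_n}z_n\to z$, where $z\in O$ because $\varphi(z)\ge\epsilon$. For every $h\in\R^d$,
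\[
|u_n+h|-|u_n|=\frac{2\langle h,u_n\rangle+|h|^2}{|u_n+h|+|u_n|}\longrightarrow\langle h,v\rangle .
\]
With $h=c$, \eqref{eq:u} gives $\langle c,v\rangle\ge0$. With $h\in H_v\cap\Z^d$, we get $|u_n+h|<|u_n|$ for large $n$. Then $a_n+h\notin A_{z_n}$ by the choice of $a_n$, and in the limit $\varphi(T_hz)\le\epsilon$.

Finally, $\varphi(T_gz)\to0$ as $\langle g,v\rangle\to-\infty$, for otherwise these points would accumulate at some $z'\in O$ with $A_{z'}=\emptyset$. So, for any $\epsilon'>0$, the pair $T_gz$ is $(\epsilon',H_v\cap\Z^d)$-asymptotic once $\langle g,v\rangle$ is negative enough.
\end{proof}

\end{document}
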